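# Product Superposition for MIMO Broadcast Channels under Doppler Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiantenna transmitter with no channel knowledge serves a static receiver, which knows its channel, and a dynamic receiver, which does not. Under block fading, product superposition is known to give the static receiver degrees of freedom (DoF) at no cost to the dynamic one. This paper replaces block fading by stationary fading of Doppler bandwidth $\lambda$. The gain over orthogonal transmission, which is of order $\lambda$ in the corresponding block model, is shown to fall to $O(\lambda^2)$ for every coding scheme. When $1/\lambda$ is a large enough multiple of the number of dynamic antennas, the exact DoF region is found in two cases. If the dynamic receiver has one antenna, orthogonal transmission is optimal. If it has two or more, and as many as the transmitter, orthogonal transmission is suboptimal and a band-limited product superposition attains the region. For intermediate antenna numbers, the boundary is determined except over the last dynamic degree of freedom.

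## I. Introduction

Consider a transmitter with $M$ antennas and no channel state information. It serves a *static* receiver that has $M$ antennas and knows its channel, and a *dynamic* receiver that has $N\le M$ antennas and does not. Suppose the dynamic channel is constant over blocks of $T\ge 2N$ symbols. Li and Nosratinia [1] showed that multiplying the two users' signals then gives the static receiver $MN/T$ DoF, while the dynamic receiver keeps its single-user optimum $N(1-N/T)$. Later work extended this product superposition to pilots [2], to many users [3] and to relays [4], in each case under block fading.

The motivation for these results is mobility. The channel of a moving receiver, however, is more faithfully described by a stationary process whose spectrum occupies a band of width $\lambda$, set by the Doppler spread. For pilot-based point-to-point links, the two models correspond under $T=1/\lambda$ [5]. To our knowledge, it has not been determined whether the broadcast gain survives this substitution.

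Our main result is that, to first order in $\lambda$, it does not. Block-constant sequences are closed under multiplication, which lets the static signal hide inside the dynamic channel. Bandwidths instead add under multiplication, and we turn this fact into a converse for arbitrary codes. A second-order gain of a different origin remains. Let $d_1$ and $d_2$ be the dynamic and static DoF, and let $T=1/\lambda$ be a multiple of $N$ with $T\ge N(3N-1)$.

- If $N=1$, orthogonal transmission (TDMA) is DoF-optimal for every $M$.
- If $N=M\ge2$, the DoF region is the quadrilateral with vertices
$$(0,0),\quad (0,M),\quad \Big(N-1,\ M\big(\tfrac1N-(N-1)\lambda\big)\Big),\quad \big(N(1-N\lambda),0\big).$$
The third vertex lies strictly outside the TDMA region.
- If $1<N<M$, the segment joining the second and third vertices is again the exact boundary for $d_1\le N-1$.

For $1<N<M$ and $d_1>N-1$, and for other small values of $\lambda$, our bounds leave a gap of order $\lambda^2$.

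The converse rests on a matrix version of the Kaimanovich–Vershik inequality [13], the entropy form of Plünnecke's sumset inequality [14]. It is proved one scale at a time, an idea borrowed from local entropy averages [15] and the nonlinear Brascamp–Lieb inequality [16]. The achievability proof uses the Jacobian and Bézout technique developed for correlated block fading in [11], [12].

Sequences are indexed by $t=1,\dots,n$, and their products and inverses are taken symbol by symbol. The covariance of a sequence is that of the vector of all its samples. "Gaussian" means zero-mean circularly symmetric complex Gaussian, and $Z$ is white Gaussian noise of unit variance. Shannon and differential entropy are written $\mathbb H$ and $h$.

Section II gives the model and the tools, Section III the signaling method, and Section IV the outer bound and the DoF region.

## II. System Model and Preliminaries

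The transmitter has $M$ antennas, the dynamic receiver has $N\le M$, and the static receiver has at least $M$. At signal-to-noise ratio $\rho$, with $\delta=\rho^{-1/2}$, the dynamic and static receivers observe
$$Y_1=HX+\delta Z_1,\qquad Y_2=H_{\rm s}X+\delta Z_2,\qquad \mathbb E\sum_t\|X_t\|^2\le n .$$
The matrix $H_{\rm s}$ is fixed, has rank $M$, and is known to the static receiver.

The entries of $H$ are independent stationary Gaussian processes with unit variance and a common spectral density. The density vanishes outside an interval of length $\lambda<1$ and is bounded below by a positive constant on that interval. This covers the flat and Clarke spectra. A frequency shift at the receiver lets us take the interval to be $[0,\lambda]$. No terminal knows the realization of $H$.

The two messages are independent. The DoF region is the closure of the set of $(d_1,d_2)$ for which the rates $(d_1\log\rho,\ d_2\log\rho)$ are achievable for all large $\rho$.

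We write $O(n)$ for a term bounded in magnitude by $Cn$ for all large $\rho$ and all $n\ge n_0(\rho)$. The constant $C$ may depend on the channel and on fixed auxiliary parameters, but not on $\rho$, $n$ or the code. We write $A\lesssim B$ if $A\le B+\theta n\log\rho+O(n)$ for every $\theta>0$.

### A. Definitions

**Definition 1 (Band).** A scalar sequence has *band* $\beta$ if it is a segment of a zero-mean wide-sense stationary process with a spectral density that vanishes outside $[0,\beta]$. The matrix $K_\beta$ is defined by
$$[K_\beta]_{s,t}=\int_0^\beta e^{2\pi \mathrm i f(s-t)}\,df .$$

Bands add when independent sequences are multiplied. We have $K_1=I$, and the covariance $K$ of a fading entry satisfies $K\succeq cK_\lambda$ for a constant $c>0$.

**Definition 2 (Size).** A sequence $A$ of vectors or matrices has *size* $\eta$ if $\mathbb E\sum_t\log(1+\|A_t\|/\eta)=O(n)$.

Sizes multiply under products and are preserved under finite sums. The input and all stationary Gaussian sequences have size 1. So do the inverses of a square fading matrix and of a nonzero scalar stationary Gaussian sequence.

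**Definition 3 (Entropy at a resolution).** Let $[V]_\eta$ be $V$ with each entry rounded to the grid $\eta\mathbb Z[\mathrm i]$. We write $\mathbb H_\eta(V|W)=\mathbb H([V]_\eta|W)$.

The following standard rules are verified in Appendix A.

- **(E1)** Let $V'=AV+B+E$, where $A$ and $B$ are functions of $W$, $A$ has size 1, and $E$ has size $\eta'\ge\eta$. Then $\mathbb H([V']_{\eta'}\mid[V]_\eta,W)=O(n)$. Hence, given $W$, replacing $[V]_\eta$ by $[V']_{\eta'}$ raises an entropy or a mutual information by at most $O(n)$.
- **(E2)** $\mathbb H_\eta(V|W)=h(V/\eta+Z\,|\,W)+O(n)$. Hence
$$\mathbb H_\eta(V|W)\le \mathbb E\log\det\big(I+\eta^{-2}\mathbb E[VV^\dagger|W]\big)+O(n),$$
with equality if $V$ is conditionally Gaussian.
- **(E3)** Refining the resolution from $\eta'$ to $\eta<\eta'$ adds at most $2\log(\eta'/\eta)+O(1)$ per entry.
- **(E4)** If $V$ has band $\beta\le1$ and $\eta\le 1$, then $\mathbb H_\eta(V)\le \beta n\log\eta^{-2}+O(n)$. Equality holds if $V$ is Gaussian with covariance $K_\beta$.
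- **(E5)** Let finitely many deterministic vector sequences $f_\alpha$ be fixed linear combinations of sequences $f'_\gamma$. Then $\sum_\alpha\mathrm{Cov}(f_\alpha g)\preceq C\sum_\gamma\mathrm{Cov}(f'_\gamma g)$ for every scalar random sequence $g$.

### B. Non-coherent Point-to-Point Channels

Under a peak constraint, the DoF of a link with one receive antenna is $1-\lambda$ [6], [7]. For MIMO links, $N(1-N\lambda)$ is achievable [8]; see [9], [10] for discussions of its optimality. Our subject is the tradeoff between two receivers, and we assume no point-to-point converse.

### C. A Baseline Scheme: Orthogonal Transmission

Send white Gaussian symbols from $N$ antennas. By (E1) and (E4),
$$\mathbb H_\delta(HX)\ge\mathbb H_\delta(HX|H)=Nn\log\rho+O(n),\qquad \mathbb H_\delta(HX|X)\le N^2\lambda n\log\rho+O(n).$$
For $N\lambda\le1$ this recovers the point $\mathcal D_1=(N(1-N\lambda),0)$. Serving only the static receiver gives $\mathcal D_2=(0,M)$. TDMA attains the triangle spanned by the origin, $\mathcal D_1$ and $\mathcal D_2$.

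## III. Band-Limited Product Superposition

### A. A Toy Example

Let $M=N=2$ and $\lambda\le1/4$. Send $X=Pu$, where the white scalar sequence $u$ carries the dynamic message. The two entries of $P$ have band $\frac12-\lambda$ and carry the static message.

The dynamic receiver sees $(g_1u,\ g_2u)$, where $g=HP$ has band $\frac12$. It observes the ratio $g_1/g_2$ at every symbol, and $g$ contains one unknown per symbol. This count suggests that $g$, and hence $u$, can be identified without pilots, so that $d_1=1$. The static receiver decodes and removes $u$, and obtains $d_2=1-2\lambda$ from $P$.

At $d_1=1$, TDMA gives the static receiver $4\lambda^2/(1-2\lambda)$ less. Here the static signal widens the dynamic receiver's effective Doppler band, and the spare receive antenna absorbs the widening.

### B. Band-Limited Product Signaling

In general, the transmitter sends a constant multiple of
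$$X=PU .\tag{1}$$
The sequence $U$ consists of $N-1$ white Gaussian streams. The $M\times(N-1)$ matrix $P$ has independent Gaussian entries with band close to $\frac1{N(N-1)}-\lambda$.

**Theorem 1.** *Let $2\le N\le M$ and $N(N-1)\lambda<1$. The signaling (1) achieves*
$$\mathcal D_3=\Big(N-1,\ M\big(\tfrac1N-(N-1)\lambda\big)\Big).$$
*Hence the convex hull of the origin, $\mathcal D_1$, $\mathcal D_2$ and $\mathcal D_3$ is achievable.*

*Proof:* See Appendix B. ∎

For $N^2\lambda\le1$, the static DoF at $\mathcal D_3$ exceeds that of TDMA by $MN(N-1)\lambda^2/(1-N\lambda)$.

## IV. An Outer Bound for the Broadcast Channel

### A. A Toy Example

This heuristic shows the idea of the converse. Let $M=N=1$, $\lambda=\frac12$ and $|X_t|\approx1$, and let $U$ be the dynamic message. Let $f(j)$ be the entropy of $X$ multiplied by $j$ independent copies of the fading, conditioned on $U$ and normalized by $n\log\rho$. Then $d_2\le f(0)$ and $d_1\le1-f(1)$.

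Multiplication commutes, so the Kaimanovich–Vershik inequality gives $2f(1)\ge f(0)+f(2)$. The product of two copies fills the whole band, so $f(2)=1$. Therefore $2d_1+d_2\le1$, which is the TDMA region. Under block fading the product of two copies is still block-constant, and the argument fails.

A general proof must also handle fading matrices that do not commute, and inputs whose power and rank vary arbitrarily.

### B. The General Bound

**Theorem 2.** *Let $k\ge2N$ be an integer, and let $(d_1,d_2)$ be in the DoF region.*

*(a) If $k\lambda\ge\frac1N+\lambda$, then*
$$d_1+\Big(1-\frac1k\Big)\frac NM\,d_2\le N\Big(1-\frac1k\Big).$$

*(b) If $N\in\{1,M\}$ and $k\lambda\le\frac1N-(N-1)\lambda$, then*
$$d_1+\Big(1-\frac1k\Big)\frac NM\,d_2\le N(1-N\lambda).$$

*Proof:* See Appendix C. ∎

### C. Degrees of Freedom Region

**Corollary 1.** *Let $T=1/\lambda$ be a multiple of $N$ with $T\ge N(3N-1)$.*

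*(a) If $N=1$, the DoF region is $\dfrac{d_1}{1-\lambda}+\dfrac{d_2}{M}\le1$, and TDMA is optimal.*

*(b) If $N=M\ge2$, the DoF region is*
$$\Big(\frac1N+\lambda\Big)d_1+\frac{d_2}{M}\le1,\qquad d_1+\frac{T-N^2}{T-N^2+N}\,d_2\le N(1-N\lambda).$$

*(c) If $1<N<M$, the first inequality in (b) gives the exact boundary for $0\le d_1\le N-1$.*

*Proof:* Theorem 2(a) with $k=T/N+1$ gives the line through $\mathcal D_2$ and $\mathcal D_3$. Theorem 2(b) with $k=T/N-N+1\ge2N$ gives the line through $\mathcal D_3$ and $\mathcal D_1$. For $N=1$, the expression for $\mathcal D_3$ reduces to $\mathcal D_2$. Achievability follows from Section II-C and Theorem 1. ∎

The next result needs no divisibility assumption.

**Corollary 2.** *Let $\lambda\le1/(N(3N-1))$, and let $(d_1,d_2)$ be in the DoF region.*

*(a) TDMA achieves $\big((d_1-2N^3\lambda^2)^+,\ d_2\big)$.*

*(b) If $N\in\{1,M\}$ and $d_1=N(1-N\lambda)$, then $d_2=0$.*

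*Proof:* For (a), apply Theorem 2(a) with $k=\lceil1/(N\lambda)\rceil+1$. Then $1/k\ge N\lambda/(1+2N\lambda)\ge N\lambda-2N^2\lambda^2$. For (b), apply Theorem 2(b) with $k=2N$. ∎

In the situation of part (b), block fading with $T=1/\lambda$ allows $d_2=MN\lambda$ [1].

## V. Conclusion

The free degrees of freedom of product superposition depend on the block structure of the fading. Under stationary Doppler fading, the gain over TDMA is at most of second order in the Doppler bandwidth. Under the conditions of Corollary 1, it is zero for a single-antenna dynamic receiver. With several antennas it is positive, and band-limited product superposition attains the boundary of the region. The exact boundary remains open for $1<N<M$ with $d_1>N-1$, and for general values of $\lambda$.

The converse extends to more receivers. Its proof bounds the second rate only by the entropy of the input given the dynamic message. By (E1), Theorem 2 therefore holds with $d_2$ replaced by the total DoF of any number of further receivers with finite-variance fading, whatever their coherence times.

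## Appendix A: Entropy Rules and a Specialization Lemma

A sequence of Gaussian integers of size 1 has entropy $O(n)$. To see this, bound the entropy of each entry by its cross-entropy with the distribution proportional to $(1+|z|)^{-3}$. Applying this to $\big([V']_{\eta'}-[A[V]_\eta+B]_{\eta'}\big)/\eta'$ proves (E1).

For (E2), put $Q=[V]_\eta$ and $\tilde V=V/\eta+Z$. Then
$$h(\tilde V|W)=\mathbb H(Q|W)-\mathbb H(Q|\tilde V,W)+h(\tilde V|Q,W).$$
The second term is $O(n)$ by the same bound. The third lies between $h(Z)$ and the entropy of a Gaussian vector with bounded variance per entry.

Rule (E3) follows by counting grid points, and (E5) is the Cauchy–Schwarz inequality.

For (E4), Szegő's theorem [18] states that $\frac1n\log\det(I+\gamma\,\mathrm{Cov}\,V)\to\int\log(1+\gamma\varphi)$ when $V$ has an integrable spectral density $\varphi$. For $\gamma\ge1$ the limit is at most $\beta\log\gamma+O(1)$. Conversely, $0\preceq K_\beta\preceq I$ and $\mathrm{tr}\,K_\beta=\beta n$, so concavity gives $\log\det(I+\gamma K_\beta)\ge\beta n\log(1+\gamma)$.

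The next lemma lets us evaluate a log-determinant at a convenient point.

**Lemma 1.** *Let $\xi=(\xi_i)$ be a finite family of independent Gaussian sequences with $\mathrm{Cov}\,\xi_i\succeq cK_{\beta_i}$. Let $\xi_i^\circ$ be trigonometric polynomials with frequencies in $[0,\beta_i)$. There is a nonzero stationary scalar Gaussian process $b$, not depending on $n$, such that*
$$\mathbb E\log\det F(\xi)F(\xi)^\dagger\ \ge\ \mathbb E\log\det F(b\xi^\circ)F(b\xi^\circ)^\dagger$$
*for every matrix $F$ whose entries are polynomials in the samples of $\xi$.*

*Proof:* Choose $\theta>0$ so that $[f,f+\theta]\subset[0,\beta_i]$ for each frequency $f$ of $\xi_i^\circ$. Let $b$ have covariance $c'K_\theta$. By (E5), $\mathrm{Cov}(b\xi^\circ)\preceq\mathrm{Cov}\,\xi$ if $c'$ is small enough. We may therefore write $\xi=b\xi^\circ+\xi'$ with $\xi'$ Gaussian and independent of $b$.

By the Cauchy–Binet formula, $\det FF^\dagger$ evaluated at $b\xi^\circ+w\xi'$ is a sum of squared moduli of polynomials in $w\in\mathbb C$. Its logarithm is subharmonic, so its mean over $|w|=1$ is at least its value at $w=0$. Finally, $w\xi'$ has the law of $\xi'$ when $|w|=1$. ∎

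## Appendix B: Proof of Theorem 1

Put $r=N-1$, and fix $\mu$ slightly larger than $\frac1{rN}-\lambda$. The entries of $P$ have covariance $K_\mu$. By (E1), the power normalization changes entropies by only $O(n)$, so we omit it.

Treat $n$ symbols as one letter, and draw the letters of a superposition code [19] independently, with $U$ as the cloud center. The fading is mixing, so the transmitted letters and the outputs form an ergodic sequence. The usual typicality analysis then gives all rates with
$$nR_1<\min\{I(U;Y_1),\,I(U;Y_2)\},\qquad nR_2<I(X;Y_2|U).\tag{2}$$

### A. Achievable Rate for the Dynamic Receiver

By (E2), $I(U;Y_1)=\mathbb H_\delta(HPU)-\mathbb H_\delta(HPU|U)+O(n)$. The $Nr$ entries of $HP$ have band $\lambda+\mu$, so (E1) and (E4) give
$$\mathbb H_\delta(HPU|U)\le Nr(\lambda+\mu)\,n\log\rho+O(n).\tag{3}$$
We will show that
$$\mathbb H_\delta(HPU)\ge Nn\log\rho-O(n).\tag{4}$$
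Put $\xi=(H,P,U)$ and $\Phi(\xi)=HPU$, and let $\Phi'$ be the differential of $\Phi$.

**Lemma 2.** *If $\tilde\xi$ is an independent copy of $\xi$, then $\mathbb H_\delta(\Phi(\xi))\ge\mathbb H_\delta(\Phi'(\xi)\tilde\xi\mid\xi)-O(n)$.*

*Proof:* We follow the method of [12]. Write $\Psi=\Phi(\xi)/\delta+Z$ as a polynomial map of degree three in a standard Gaussian vector $\omega$ with $O(n)$ entries. Let $\mathsf J$ be its Jacobian matrix, which has full row rank. By (E2), it suffices to show that $h(\Psi)\ge\mathbb E\log\det\mathsf J\mathsf J^\dagger-O(n)$.

Let $\mathcal I$ index the columns of the maximal minor $\Delta$ of $\mathsf J$ with the largest modulus. Then $\mathbb H(\mathcal I)=O(n)$, and Cauchy–Binet gives $|\Delta|^2\ge e^{-O(n)}\det\mathsf J\mathsf J^\dagger$. By Bézout's theorem, the map $\omega\mapsto(\Psi,\omega_{\mathcal I^c})$ is at most $3^{Nn}$-to-one where $\Delta\neq0$. A change of variables gives
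$$h(\Psi)\ge h(\Psi\mid\omega_{\mathcal I^c},\mathcal I)\ge h(\omega|\mathcal I)+\mathbb E\log|\Delta|^2-Nn\log3-h(\omega_{\mathcal I^c}|\mathcal I).$$
Here $h(\omega|\mathcal I)\ge-O(n)$, and $h(\omega_{\mathcal I^c}|\mathcal I)\le O(n)$ because $\mathbb E\|\omega\|^2=O(n)$. ∎

We next find a periodic point at which $\Phi'$ is onto. Let
$$\zeta_t=e^{2\pi\mathrm it/m},\qquad a=\lfloor m\lambda\rfloor-1,\qquad a'=\lfloor m\mu\rfloor-1,\qquad d=a+a' .$$
Fix $m$ so large that $a,a'\ge0$ and $rNd\ge m$. Restrict $H$, $P$, $U$ and their increments to polynomials in $\zeta$ of degrees at most $a$, $a'$, $m-1$, respectively.

First consider the map $(G,U)\mapsto GU$, where $G$ is $N\times r$ of degree at most $d$. Take $U_j^\circ=\zeta^{(j-1)Nd}$, $G_{jj}=\zeta^d$, $G_{j+1,j}=-1$, and all other entries of $G$ zero. Then $G$ has rank $r$ at every $t$, with left null vector $q=(1,\zeta^d,\dots,\zeta^{rd})$.

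The increments $G\dot U$ give all $m$-periodic sequences annihilated by $q$. The scalars $q\dot GU^\circ$ give all polynomials of degree at most $rNd$, and hence all $m$-periodic scalar sequences. So the differential at $(G,U^\circ)$ is onto the $m$-periodic $\mathbb C^N$-valued sequences. Failure of this property is an algebraic condition on $G$, so the property holds for a dense set of $G$.

Next consider the map $(H,P)\mapsto HP$ at $H=[I_N\ 0]$ and $P=\zeta^{a'}[I_r\ 0]^{t}$. The increments $H\dot P$ give all terms of degree $0,\dots,a'$, and $\dot HP$ gives all terms of degree $a',\dots,d$. So this map is a submersion near that point, and the image of a neighborhood meets the dense set above. By the chain rule, $\Phi'(\xi^\circ)$ is onto at some $\xi^\circ=(H^\circ,P^\circ,U^\circ)$.

We now return to the Gaussian sequences. Since $\Phi'(b\xi^\circ)=b^2\Phi'(\xi^\circ)$, Lemma 1 with (E1) and (E2) gives
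$$\mathbb H_\delta(\Phi'(\xi)\tilde\xi\mid\xi)\ge\mathbb H_\delta(\Phi'(\xi^\circ)\tilde\xi)-O(n).$$
Let $g$ have covariance $K_{1/m}$. The covariance of each entry of $\tilde\xi$ dominates a constant times $\sum_j\mathrm{Cov}(\zeta^jg)$, where $j$ runs over the degrees allowed for that entry. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$. Surjectivity and (E5) give
$$\mathrm{Cov}\big(\Phi'(\xi^\circ)\tilde\xi\big)\succeq c\sum_{i\le N}\sum_{0\le j<m}\mathrm{Cov}(e_i\zeta^jg)=cI .$$
With Lemma 2, this proves (4). Thus $I(U;Y_1)\ge\big(N-Nr(\lambda+\mu)\big)n\log\rho-O(n)$.

### B. Achievable Rate for the Static Receiver

By (E1) and (E2), $I(U;Y_2)\ge I(U;Y_1)-O(n)$ and $I(X;Y_2|U)=\mathbb H_\delta(PU|U)+O(n)$.

Given $U$, the $M$ components of $PU$ are independent Gaussian sequences. Apply Lemma 1 to $U$, with the tones $e^{2\pi\mathrm i(j-1)\mu t}$, $j=1,\dots,r$, as the special point. Each component becomes $b$ times a Gaussian sequence of covariance $K_{r\mu}$. By (E1) and (E4),
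$$\mathbb H_\delta(PU|U)\ge Mr\mu\,n\log\rho-O(n).$$
Substituting in (2) and letting $\mu\downarrow\frac1{rN}-\lambda$ gives $\mathcal D_3$. ∎

## Appendix C: Proof of Theorem 2

Put $\epsilon=\sqrt\delta$ and $\ell=\log\epsilon^{-2}=\frac12\log\rho$. For a vector sequence $V$ with components $v_1,\dots,v_m$, define
$$C_\beta(V)=\sum_j\mathrm{diag}(v_j)K_\beta\,\mathrm{diag}(v_j)^\dagger,\qquad D_V(\beta)=\mathbb E\log\det\big(I+\epsilon^{-2}C_\beta(V)\big).$$
The function $D_V$ is nonnegative and nondecreasing. By (E2), $D_V(\beta)=\mathbb H_\epsilon(gV|V)+O(n)$, where $g$ is a row of independent Gaussian sequences with covariance $K_\beta$.

Split the band into two parts and use $\det(I+A+B)\le\det(I+A)\det(I+B)$ for $A,B\succeq0$. With (E1) and (E4), this gives, for $V$ of size 1 and $0\le\theta\le1$,
$$D_V(\beta+\theta)\le D_V(\beta)+D_V(\theta)\le D_V(\beta)+m\theta n\ell+O(n).\tag{5}$$

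### A. Interference Seen by the Dynamic Receiver

**Lemma 3.** *Let $H$ be an $M\times M$ fading matrix independent of $(U,X)$. For every integer $k\ge2$,*
$$(k-1)\,\mathbb H_\delta(X|U)+2M\,D_X(k\lambda)\ \lesssim\ k\,\mathbb H_\delta(HX|U).$$

*Proof:* *Step 1: split the fading into levels.* Fix an even $J\ge4$ and put $\sigma=\delta^{1/J}$. Let $G_0,\dots,G_J$ be independent copies of $H$, and set
$$S_j=\sum_{l\le j}\sigma^lG_l,\qquad Q_j=S_J-S_j .$$
For large $\rho$, each $S_j$ is distributed as $H$ times a constant in $[1,2]$. For $j<J$, the same holds for $Q_j/\sigma^{j+1}$, which is independent of $G_0,\dots,G_j$.

Let $\psi_j=\mathbb H_\delta(S_JX\mid G_0,\dots,G_j,U)$. By (E1),
$$\psi_0\le\mathbb H_\delta(HX|U)+O(n),\qquad \psi_J=\mathbb H_\delta(X|U)+O(n).\tag{6}$$

*Step 2: combine $k$ copies.* Take $k$ independent copies of $(G_0,\dots,G_J)$, marked by superscripts $i=1,\dots,k$. Let $\mathcal G_j$ collect the levels $0,\dots,j$ of all copies. Define
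$$E_j^i=(S_j^i)^{-1}Q_j^i,\qquad V_j=\Big(I+\sum_iE_j^i\Big)X,\qquad \eta_j=\max(\sigma^{2j+2},\delta),$$
and put $\phi_j(\eta)=\mathbb H_\eta(V_j\mid\mathcal G_j,U)$. Note that $V_J=X$ and that $E_j^i$ has size $\sigma^{j+1}$.

Fix $j<J$ and $i$. Since $(S_j^i)^{-1}S_J^i=I+E_j^i$, we have
$$\Big(I+\sum_{l\ne i}E_j^l\Big)(S_j^i)^{-1}\,S_J^iX=V_j+\sum_{l\ne i}E_j^lE_j^iX .\tag{7}$$
The last term has size $\sigma^{2j+2}\le\eta_j$. Thus the failure of the matrices to commute is invisible at resolution $\eta_j$.

Let $W$ consist of $U$, $\mathcal G_j$, and all levels of the copies other than $i$. Then
$$\begin{aligned}
\psi_j-\psi_{j+1}&=I\big(G^i_{j+1};[S_J^iX]_\delta\mid W\big)\\
&\ge I\big(G^i_{j+1};[V_j]_{\eta_j}\mid W\big)-O(n)\\
&\ge I\big(G^i_{j+1};[V_j]_{\eta_j}\mid\mathcal G_j,U,G^1_{j+1},\dots,G^{i-1}_{j+1}\big)-O(n).
\end{aligned}$$
The first inequality follows from (7) and (E1). The second holds because $G^i_{j+1}$ is independent of $W$. Summing over $i$ and using the chain rule,
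$$k(\psi_j-\psi_{j+1})\ge\phi_j(\eta_j)-\mathbb H_{\eta_j}(V_j\mid\mathcal G_{j+1},U)-O(n).$$

Next, $Q_j^i=\sigma^{j+1}G^i_{j+1}+Q^i_{j+1}$, and $(S_j^i)^{-1}-(S^i_{j+1})^{-1}$ has size $\sigma^{j+1}$. It follows that $V_j$ differs from
$$\Big(I+\sigma^{j+1}\sum_i(S_j^i)^{-1}G^i_{j+1}\Big)V_{j+1}$$
by a term of size $\sigma^{2j+3}$. The matrix in parentheses is a function of $\mathcal G_{j+1}$, so (E1) gives
$$k(\psi_j-\psi_{j+1})\ge\phi_j(\eta_j)-\phi_{j+1}(\eta_j)-O(n).$$
Summing over $j$, and using $\eta_{J-1}=\delta$ and $V_J=X$,
$$k(\psi_0-\psi_J)\ge\phi_0(\eta_0)+\sum_{j=1}^{J-1}\big[\phi_j(\eta_j)-\phi_j(\eta_{j-1})\big]-\mathbb H_\delta(X|U)-O(n).\tag{8}$$

*Step 3: condition on the input.* Let $A^i,B^i$, $i=1,\dots,k$, be independent copies of $H$, and put
$$\Lambda(\eta)=\mathbb H_\eta\Big(\sum_i(A^i)^{-1}B^iX\ \Big|\ A^1,\dots,A^k,X\Big).$$
By Step 1 and (E1), for $j<J$,
$$\mathbb H_\eta(V_j\mid\mathcal G_j,U,X)=\Lambda(\eta/\sigma^{j+1})+O(n).$$
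In particular, $\phi_0(\eta_0)\ge\Lambda(\sigma)-O(n)$.

The $j$th bracket in (8) is zero for $j\ge J/2$. For smaller $j$, it equals $\mathbb H([V_j]_{\eta_j}\mid[V_j]_{\eta_{j-1}},\mathcal G_j,U)+O(n)$. Conditioning also on $X$ shows that it is at least $\Lambda(\sigma^{j+1})-\Lambda(\sigma^{j-1})-O(n)$.

These terms telescope. Since $\Lambda(1)=O(n)$ and $\sigma^{J/2}=\epsilon$, the first two terms on the right of (8) sum to at least $\Lambda(\epsilon)+\Lambda(\epsilon/\sigma)-O(n)$. By (E3), $\Lambda(\epsilon/\sigma)\ge\Lambda(\epsilon)-(M/J)\,n\log\rho-O(n)$. As $J$ is arbitrary, (6) and (8) give
$$(k-1)\,\mathbb H_\delta(X|U)+2\Lambda(\epsilon)\lesssim k\,\mathbb H_\delta(HX|U).\tag{9}$$

*Step 4: the bands add.* Fix $0<\lambda'<\lambda$ and put $u_t=e^{2\pi\mathrm i\lambda't}$. We apply Lemma 1 to $(A^1,\dots,A^k)$, with $X$ held fixed and special point $(u-i-1)I$ for the $i$th matrix.

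By (E2), $\Lambda(\epsilon)$ is, up to $O(n)$, the mean of $\log\det FF^\dagger$ for a matrix $F$ that is rational in the $A^i$. Multiplying the rows at time $t$ by $\prod_i\det A^i_t$ makes $F$ polynomial. This changes the mean by $O(n)$, both under the original law and at the special point. So Lemma 1 applies.

After specializing, multiply the resulting sequence by $b\prod_l(u-l-1)$ and use (E1). This gives
$$\Lambda(\epsilon)\ge\mathbb H_\epsilon\Big(\sum_ip_i(u)B^iX\ \Big|\ X\Big)-O(n),\qquad p_i(u)=\prod_{l\ne i}(u-l-1).$$
The $p_i$ form a basis of the polynomials of degree less than $k$. By (E5), each of the independent entries of $\sum_ip_i(u)B^i$ has covariance dominating a constant times
$$\sum_{j=0}^{k-1}\mathrm{diag}(u)^jK_{\lambda'}\,\mathrm{diag}(u)^{-j}=K_{k\lambda'} .$$
Hence $\Lambda(\epsilon)\ge M D_X(k\lambda')-O(n)$. Letting $\lambda'\uparrow\lambda$ and using (5) gives $MD_X(k\lambda)\lesssim\Lambda(\epsilon)$. With (9), this proves the lemma. ∎

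### B. Entropy of the Dynamic Output

An input can make $D_X$ small, for example by having low rank. The next two lemmas show that it then loses output entropy.

**Lemma 4.** *Let $V$ be a $\mathbb C^N$-valued sequence with $\mathbb E\sum_t\|V_t\|^2=O(n)$. For $0\le s\le1$,*
$$\mathbb H_\epsilon(V)\lesssim(N-s)n\ell+sD_V(1/N).$$

*Proof:* Since $D_V\ge0$, it suffices to treat $s<1$ and let $s\uparrow1$.

Let $f(v)=\det C_{1/N}(v)$. By Cauchy–Binet, $f$ is a positive semidefinite Hermitian form in each sample $v_t\in\mathbb C^N$ separately. Let $v$ be white Gaussian, and let $f_t$ be the conditional mean of $f$ given the first $t$ samples. Then $f_t=v_t^\dagger Qv_t$, where $Q\succeq0$ depends on the earlier samples and $\mathrm{tr}\,Q=f_{t-1}$. This has two consequences.

- For every deterministic $v$, $f(v)\le f_0\prod_t\|v_t\|^2$. The sequence with components $e^{2\pi\mathrm ijt/N}$, $j=0,\dots,N-1$, has $C_{1/N}=I$. Hence $f_0\ge N^{-n}$.
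- Given the earlier samples, $f_t/f_{t-1}$ is a convex combination of unit exponential variables. By Jensen's inequality, its $(-s)$th moment is at most $\Gamma(1-s)$.

Together these give $\mathbb Ef(v)^{-s}\le(N\Gamma(1-s))^n$.

Put $\tilde V=V+\epsilon Z$. As in the duality method [17], bound $h(\tilde V)$ by its cross-entropy with the density proportional to $e^{-\|v\|^2}f(v)^{-s}$. This gives
$$h(\tilde V)\le s\,\mathbb E\log f(\tilde V)+O(n).$$
Since $\mathbb E[C_{1/N}(\tilde V)\mid V]=C_{1/N}(V)+\epsilon^2I$, concavity of $\log\det$ gives $\mathbb E\log f(\tilde V)\le D_V(1/N)-n\ell$. Finally, $\mathbb H_\epsilon(V)=h(\tilde V)+Nn\ell+O(n)$ by (E2). ∎

**Lemma 5.** *Let $V=HX$, where $H$ is the $N\times M$ dynamic channel.*

*(a) $D_V(1/N)\le D_X(\frac1N+\lambda)+O(n)$.*

*(b) If $N\in\{1,M\}$ and $0<\beta\le\frac1N-(N-1)\lambda$, then $D_V(1/N)\le D_X(\beta)+(1-N\beta)n\ell+O(n)$.*

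*Proof:* (a) The entrywise product of $K$ and $K_{1/N}$ is an average of frequency shifts of $K_{1/N}$ by amounts in $[0,\lambda]$. It is therefore dominated by $K_{1/N+\lambda}$. So $\mathbb E[C_{1/N}(V)|X]\preceq NC_{1/N+\lambda}(X)$, and Jensen's inequality applies.

(b) First let $N=M$. Let $g$ and $p$ be independent rows, each consisting of $N$ independent Gaussian sequences, with covariances $K_{1/N}$ and $K_\beta$ respectively. Put $q=p\,\mathrm{adj}\,H$. Condition every entropy and mutual information below on $(H,X)$, which makes all the sequences Gaussian. Up to terms $O(n)$,
$$\begin{aligned}
D_V(1/N)=\mathbb H_\epsilon(gV)&\le\mathbb H_\epsilon((g+q)V)\\
&=\mathbb H_\epsilon(qV)+I\big(g;[(g+q)V]_\epsilon\big)\\
&\le\mathbb H_\epsilon(qV)+I\big(g;[g+q]_\epsilon\big)\\
&=\mathbb H_\epsilon(qV)+\mathbb H_\epsilon(g+q)-\mathbb H_\epsilon(q).
\end{aligned}$$
We bound the last three terms by (E1) and (E4).

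- Since $qV=(\det H)\,pX$, the first is at most $D_X(\beta)+O(n)$.
- The entries of $q$ have band $\beta+(N-1)\lambda\le1/N$. So the $N$ entries of $g+q$ have band $1/N$, and $\mathbb H_\epsilon(g+q)\le n\ell+O(n)$.
- Since $p=qH/\det H$, we have $\mathbb H_\epsilon(q)\ge N\beta n\ell-O(n)$.

This proves (b) for $N=M$.

Now let $N=1$. Since $K_1=I$, the value $D_V(1)$ depends on $H$ only through the law of each $H_t$. So $D_V(1)=D_{V'}(1)$, where $V'=wX$ and $w$ is a standard Gaussian row that is constant in time. By (5), $D_{V'}(1)\le D_{V'}(\beta)+(1-\beta)n\ell+O(n)$. Also $\mathbb E[C_\beta(V')|X]=C_\beta(X)$, so $D_{V'}(\beta)\le D_X(\beta)$. ∎

### C. Combining the Bounds

Fix a sequence of codes with rates $(R_1,R_2)$ and vanishing error probability. Let $U$ be the dynamic message and put $V=HX$. Fano's inequality, with (E1) and (E2), gives
$$nR_1\le\mathbb H_\delta(V)-\mathbb H_\delta(V|U)+O(n),\qquad nR_2\le\mathbb H_\delta(X|U)+O(n).\tag{10}$$

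Extend $H$ to an $M\times M$ fading matrix $\bar H$ by adding independent rows. The components of $\bar HX$ are exchangeable given $U$, so the conditional entropy of each component given the preceding ones is nonincreasing. Hence $\mathbb H_\delta(V|U)\ge\frac NM\mathbb H_\delta(\bar HX|U)$. With $s=2N/k\le1$, Lemma 3 gives
$$\Big(1-\frac1k\Big)\frac NM\,\mathbb H_\delta(X|U)+sD_X(k\lambda)\lesssim\mathbb H_\delta(V|U).\tag{11}$$

By (E3) and Lemma 4,
$$\mathbb H_\delta(V)\le\mathbb H_\epsilon(V)+Nn\ell+O(n)\lesssim(2N-s)n\ell+sD_V(1/N).\tag{12}$$

Combining (10)–(12),
$$nR_1+\Big(1-\frac1k\Big)\frac NM\,nR_2\ \lesssim\ (2N-s)n\ell+s\big[D_V(1/N)-D_X(k\lambda)\big].$$

In case (a), the bracket is at most $O(n)$ by Lemma 5(a). The remaining term is $(2N-s)n\ell=N(1-1/k)\,n\log\rho$.

In case (b), the bracket is at most $(1-Nk\lambda)n\ell+O(n)$ by Lemma 5(b) with $\beta=k\lambda$. The right side is then at most $N(1-N\lambda)\,n\log\rho+O(n)$.

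Dividing by $n\log\rho$, and letting first $n$ and then $\rho$ tend to infinity, proves the theorem. ∎
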